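\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\TKK}{TKK}
\DeclareMathOperator{\codim}{codim}
\newcommand{\g}{\mathfrak g}
\newcommand{\frl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmb}{\mathrm B}
\newcommand{\ep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Simple $3$-graded Lie algebras in characteristic $3$]
{Simple $3$-graded Lie algebras and Jordan structures in
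characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional simple Lie algebras
$L=L_{-1}\oplus L_0\oplus L_1$ over an algebraically closed field of
characteristic $3$, with no assumption on $L_0$. Besides the
Tits-Kantor-Koecher algebras of simple Jordan pairs there are exactly two
families: one consists of $10$-dimensional algebras, the other of
Hamiltonian algebras. This settles the classification of
finite-dimensional simple $3$-graded Lie algebras in the one remaining odd
characteristic.

We also prove that a graded-simple Lie algebra of type $\rmb_2$, of any
dimension and over any ring containing $\frac12$, comes from a Jordan pair
covered by a triangle.
\end{abstract}

\maketitle

\section*{Introduction}

A Lie algebra is \emph{$3$-graded} if it has a $\mathbb Z$-grading
$L=L_{-1}\oplus L_0\oplus L_1$ with $L_1\neq0$. If $2$ and $3$ are
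invertible, the wings $(L_1,L_{-1})$ form a Jordan pair, and a simple $L$
is the Tits-Kantor-Koecher algebra of this pair. This correspondence is
basic for Zelmanov's theory of Lie algebras with a finite grading
\cite{Z}, for Neher's description of root-graded Lie algebras \cite{N},
and for the classification by Neher and Toc\'on of graded-simple Lie
algebras of type $\rmb_2$ \cite{NT}.

Jordan structures have been classified in every characteristic. The
Jordan results of \cite{NT}, for instance, hold over an arbitrary ring.
The Lie results stop at characteristic $3$, because there the wings of a
$3$-graded Lie algebra need not form a Jordan pair. Our aim is to
determine how the correspondence fails for simple algebras.

There are two kinds of examples. The first comes from commutative
algebras that satisfy the linearized Jordan identity but are not Jordan:
\begin{align*}
J_\ep&=k1\oplus kc\oplus kb, & c^2&=c,\quad cb=\tfrac12b,\quad
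   b^2=c+\ep(1-c),\\
J_\infty&=k1\oplus k\xi\oplus k\eta, & \xi^2&=0,\quad \xi\eta=1,\quad
   \eta^2=\xi .
\end{align*}
The second comes from a commutative associative algebra $A$, a derivation
$\partial$ and an element $\alpha\in A$. With
$\nabla_\pm=\partial\pm\alpha$, the space
$$\Ham(A,\partial,\alpha)=\nabla_-A\oplus A\oplus\nabla_+A$$
is a $3$-graded Lie algebra in characteristic $3$, and the triple
products of its wings are $\nabla_\pm(xyz)$. We show that there is
nothing else.

\smallskip
\noindent{\bf Theorem A.} {\it Let $k$ be an algebraically closed field
of characteristic $3$. A finite-dimensional $3$-graded Lie algebra over
$k$ is simple if and only if it is graded isomorphic to an algebra of one
of the following three mutually exclusive types:
\begin{enumerate}
\item[\rm(I)] $\TKK(V)$ for a simple Jordan pair $V$;
\item[\rm(II)] $\TKK(J_\ep)$ for $\ep\in k\setminus\{0,1\}$, or
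$\TKK(J_\infty)$, all of dimension $10$;
\item[\rm(III)] $\Ham(A,\partial,\alpha)$, where $A$ is a
$\partial$-simple unital commutative associative algebra of dimension
$3^n$, $n\ge1$, with $\ker\partial=k$, and $\alpha\in A$. Its dimension
is $3^{n+1}$ or $3^{n+1}-2$; dimension $7$ is excluded since it belongs
to {\rm(I)}.
\end{enumerate}}
\smallskip

The pairs in (I) are the four series and two exceptional pairs of Loos
\cite[\S17]{L}, and their Lie algebras are classical. We do not claim
that the Lie algebras in (II) and (III) are new. Those in (II) are
deformations of $\mathfrak o_5=\TKK(J_1)$, and such deformations were
found by Kostrikin \cite{Ko}; see also \cite{KK,BKLLS}. If $A$ is a
divided power algebra in one variable and $\alpha=0$, then (III) is the
Hamiltonian algebra $H(2;(1,n))^{(2)}$ of \cite{Str}, graded by the
degree in the variable of height one. These identifications are not used
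below. What is new is that the list is complete.

In characteristic $>3$, a finite-dimensional simple $3$-graded Lie
algebra is classical by a theorem of Premet, which Stavrova \cite{Sta}
extended to $5$-gradings. In characteristic $3$, simple graded Lie
algebras of depth one have been classified under restrictions on $L_0$.
Kuznetsov \cite{Ku} treated the case that $L_0$ has a noncentral radical.
Benkart-Kostrikin-Kuznetsov \cite{BKK} and Kostrikin-Ostrik \cite{KO}
treated the case that $L_0$ is classical reductive; see \cite{GK} for
higher depth. These papers allow longer gradings than we do. They do not
cover a simple nonclassical $L_0$, which occurs in (III) for $n\geq2$.
Nor can one run through the candidates for $L_0$, since the simple Lie
algebras of characteristic $3$ are not classified. Our proof uses no
classification of Lie algebras.

We do not settle the infinite-dimensional analogue of Theorem~A. One of
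the main steps is however independent of the dimension. It removes the
hypothesis $\frac13\in k$ from the reduction of Lie algebras of type
$\rmb_2$ to Jordan pairs in \cite{NT}.

\smallskip
\noindent{\bf Theorem B.} {\it Let $k$ be a ring containing $\frac12$ and
let $\Lambda$ be any abelian group. Every $\rmb_2$-graded-simple Lie
algebra over $k$ with grading group $\Lambda$ is the Tits-Kantor-Koecher
algebra of a graded-simple Jordan pair covered by a triangle.}
\smallskip

For torsion-free $\Lambda$ these pairs are classified in \cite[\S6]{NT}.

The failure of the Jordan identities at $x\in L_1$ is measured by an
alternating map $F_x:L_{-1}\times L_{-1}\to L_1$. It is additive in $x$,
and therefore $L_0$-equivariant. Hence $F_x$ is zero or surjective, so
$F$ vanishes on every proper inner ideal. This leads to a largest proper
inner ideal and to idempotents in it. The Peirce decompositions then show
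that either the wings have dimension $3$ or the inner ideal is a
hyperplane, and a hyperplane yields the algebra $A$.

Several tools are borrowed. Inner ideals and the Jacobson-Morozov
argument are used as in Benkart's work \cite{Be}, and the operator
calculus for $(\ad x)^3=0$ and the use of sandwiches go back to
Kostrikin. The realization in \S\ref{sec:hyp} is a coinduction in the
style of \cite{Bl}. The analysis of the middle Peirce space in
\S\ref{sec:two} is modelled on that of triangulated Jordan systems in
\cite{MN,NT}.

The paper has seven sections. In \S\ref{sec:obs} we introduce $F$, in
\S\ref{sec:mod} the two models, and in \S\ref{sec:peirce} the Peirce
decomposition. Sections \ref{sec:two} and \ref{sec:hyp} contain the two
recognition theorems. Theorem~A is proved in \S\ref{sec:cla} and
Theorem~B in \S\ref{sec:b2}.

Except in \S\ref{sec:b2}, $k$ is an algebraically closed field of
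characteristic $3$ and all Lie algebras to be classified are
finite-dimensional. The equalities $-2=1$ and $\frac12=-1$ are used
without comment. Our reference for Jordan pairs is \cite{L}.

\section{The obstruction to the Jordan identities}\label{sec:obs}

This section introduces the maps $F_x$ and relates them to inner ideals.
For a $3$-graded Lie algebra $L$ we write
$$X=L_1,\qquad \g=L_0,\qquad Y=L_{-1}.$$
A \emph{submodule} is a $\g$-submodule. Every statement has a mirror
image in which $X$ and $Y$ are exchanged. For $x,z$ in one wing and $y$
in the other, put
$$\{x,y,z\}=[[x,y],z]=\{z,y,x\},\qquad
Q_xy=\tfrac12\{x,y,x\}=(\ad x)^2y .$$

\begin{lemma}\label{simple}
$L$ is simple if and only if $\g=[X,Y]\ne0$ and $X$, $Y$ are faithful
irreducible $\g$-modules.
\end{lemma}

\begin{proof}
For a submodule $X'\subseteq X$, the space $X'+[X',Y]+[[X',Y],Y]$ is an
ideal. So is $I+[I,Y]$, where $I$ is the centralizer of $X$ in $\g$. This
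gives the necessity. Conversely, the submodule
$\{y\in Y:[X,[X,y]]=0\}$ is zero. Applying $\ad X$ at most twice, we see
that a nonzero ideal meets $X$. It then contains $X$, $\g$ and $Y$.
\end{proof}

From now on $L$ is simple. In particular, no nonzero element of one wing
commutes with the other wing.

\begin{definition}
For $x\in X$ and $y,z\in Y$ let
$$F_x(y,z)=\{x,y,Q_xz\}-\{x,z,Q_xy\}\in X,$$
and define $F_y$ for $y\in Y$ by the same formula. Put
\begin{align*}
K^+&=\{x\in X:F_x=0\},& H^+&=\Hom_\g(\Lambda^2Y,X),\\
K^-&=\{y\in Y:F_y=0\},& H^-&=\Hom_\g(\Lambda^2X,Y).
\end{align*}
\end{definition}

\begin{lemma}\label{obs}
{\rm(a)} $F_{x+u}=F_x+F_u$, $F_{\lambda x}=\lambda^3F_x$ and
$F_x\in H^+$. Hence $K^+$ is a subspace and $\codim K^+\le\dim H^+$.

{\rm(b)} $Q_x\{y,x,z\}-\{x,y,Q_xz\}=F_x(y,z)$ and $[Q_xy,y]=[x,Q_yx]$.

{\rm(c)} For $x\in K^+$ and $y,a,b\in Y$,
$$Q_{Q_xy}=Q_xQ_yQ_x,\qquad F_{Q_xy}(a,b)=Q_xF_y(Q_xa,Q_xb).$$

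Consequently $(K^+,K^-)$ is closed under the triple products and is a
Jordan pair, and $(X,Y)$ is a Jordan pair if and only if $K^+=X$ and
$K^-=Y$.
\end{lemma}

\begin{proof}
Let $E=\ad x$, so that $F_x(y,z)=[Ey,E^2z]-[Ez,E^2y]$.

(a) Let $U=\ad u$ for $u\in X$. Expanding $UE^2[y,z]=0$ gives
$$[Uy,E^2z]+2[Ey,UEz]-[Uz,E^2y]-2[Ez,UEy]=0.$$
Thus the derivative of the cubic map $x\mapsto F_x$ in any direction $u$
vanishes, and the map is additive. For $d\in\g$, the expression
$[d,F_x(y,z)]-F_x([d,y],z)-F_x(y,[d,z])$ is the derivative in the
direction $[d,x]$, so it is zero.

(b) We have $Q_x\{y,x,z\}=E^2[y,Ez]=2[Ey,E^2z]-[Ez,E^2y]$, which gives
the first formula. The second is the expansion of $[[x,y],[x,y]]=0$.

(c) Write $\tilde a=\ad a$. By (b), $E^2\tilde aE=E\tilde aE^2$ on $Y$
for all $a\in Y$. Since
$\ad(E^2a)=E^2\tilde a+E\tilde aE+\tilde aE^2$, we have on $Y$
$$\ad(E^2a)\ad(E^2b)
 =(E^2\tilde a+E\tilde aE)(E\tilde bE+\tilde bE^2)
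 =E^2\tilde a\tilde bE^2+3E\tilde aE\tilde bE^2 .$$
Hence $\{Q_xa,z,Q_xb\}=Q_x\{a,Q_xz,b\}$, and both formulas follow.

Finally, (b) and (c) contain the three axioms of a Jordan pair. By (a),
the vanishing of $F$ is preserved by scalar extensions.
\end{proof}

\begin{lemma}\label{equi}
Let $0\ne\varphi\in H^+$.

{\rm(a)} $\varphi$ is surjective, and $\varphi(y,Y)=0$ implies $y=0$.

{\rm(b)} For all $y,z,v\in Y$,
\begin{equation}\label{cyc}
[\varphi(y,z),v]+[\varphi(z,v),y]+[\varphi(v,y),z]=0 .
\end{equation}

{\rm(c)} If $r=\dim H^+$, there is a surjective homomorphism
$\Lambda^2Y\to X^r$.
\end{lemma}

\begin{proof}
Part (a) follows from irreducibility, and (c) from Schur's Lemma. For (b)
let $u\in X$. Then
$$[[\varphi(y,z),v],u]=[[u,v],\varphi(y,z)]
=-\varphi(\{v,u,y\},z)+\varphi(\{v,u,z\},y).$$
The cyclic sum of the right side vanishes, and $\g$ is faithful on $X$.
\end{proof}

An \emph{inner ideal} of $X$ is a subspace $B$ with $Q_xY\subseteq B$ for
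all $x\in B$.

\begin{lemma}\label{inner}
{\rm(a)} If $x\in K^+$, then $Q_xY$ is an inner ideal.

{\rm(b)} Every proper inner ideal of $X$ is contained in $K^+$.

{\rm(c)} If $x\in X\setminus K^+$, then $[\g,x]=X$ and $\ad x$ is
injective on $Y$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{obs}(c). The image of $F_x$ lies in
every inner ideal containing $x$, and also in $[\g,x]$. If $[x,y]=0$,
then $F_x(y,Y)=0$. Now apply Lemma~\ref{equi}(a).
\end{proof}

\section{The two models}\label{sec:mod}

In this section we check that the algebras (II) and (III) are simple and
that their wings are not Jordan pairs.

A unital commutative algebra $J$, with multiplication operators $R_a$,
will be called \emph{linearly Jordan} if
\begin{equation}\label{linj}
[R_{ab},R_c]+[R_{bc},R_a]+[R_{ca},R_b]=0 .
\end{equation}
Let $\n$ be the maximal ideal of $k[t_1,\dots,t_5]/(t_1^2,\dots,t_5^2)$.
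By \eqref{linj} the map $x\mapsto[R_{x^2},R_x]$ has vanishing
linearizations, so $k1+J\otimes\n$ is a Jordan algebra. Therefore $J$
satisfies all multilinear Jordan identities of degree at most $5$. The
usual construction thus gives a $3$-graded Lie algebra $\TKK(J)$. Its
wings are two copies of $J$, with
$$\{a,b,c\}=2\big((ab)c+a(bc)-b(ac)\big),$$
and its null component is $R_J\oplus[R_J,R_J]$. By Lemma~\ref{simple} it
is simple if $J$ is. Its wings form a Jordan pair only if $J$ is a Jordan
algebra.

\begin{example}\label{ten}
In $J_\ep$ and in $J_\infty$ one finds
\begin{align*}
[R_{x^2},R_x]&=(1-\ep)\nu^3[R_c,R_b]&&\text{for }x=\lambda+\mu c+\nu b,\\
[R_{x^2},R_x]&=\nu^3[R_\xi,R_\eta]&&\text{for }x=\lambda+\mu\xi+\nu\eta ,
\end{align*}
and the commutators on the right are nonzero. So these algebras are
linearly Jordan, and only $J_1$ is Jordan.

A nonzero ideal of $J_\ep$ contains one of $c$, $1-c$, $b$. It therefore
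contains $b$ and $b^2$, and it contains $1$ if $\ep\ne0$. A nonzero ideal
of $J_\infty$ contains the kernel $k\xi$ of the nilpotent operator
$R_\xi$, and hence contains $1$. Thus the Lie algebras (II) are simple.
Their dimension is $3+4+3$.
\end{example}

\begin{example}\label{ham}
Let $A$ be a unital commutative associative algebra with a derivation
$\partial f=f'$. Let $\alpha\in A$ and $\nabla_\pm=\partial\pm\alpha$.
Define $\Ham(A,\partial,\alpha)$ by $X=\nabla_+A$, $\g=A$, $Y=\nabla_-A$
and
\begin{equation}\label{hambr}
\begin{aligned}
{}[f,g]&=fg'-gf',& [x,y]&=xy,\\
[f,x]&=\nabla_+(fx),& [f,y]&=\nabla_-(fy).
\end{aligned}
\end{equation}
It is immediate that $X$ and $Y$ are $\g$-modules and that the triple
products are symmetric. The remaining Jacobi identity is
$f(xy)'-f'xy=f(xy)'+2f'xy$, which holds in characteristic $3$.

Now let $A\ne k$ be finite-dimensional and $\partial$-simple, with
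$\ker\partial=k$. By Harper's theorem \cite{H}, $A$ is a truncated
polynomial algebra, so it is local of dimension $3^n$. A nonzero element
of $\ker\nabla_\pm$ generates a $\partial$-stable ideal and is therefore
a unit. Hence these two kernels have the same dimension, $0$ or $1$, and
$\dim\Ham$ is $3^{n+1}$ or $3^{n+1}-2$.

If $X'\neq0$ is a submodule of $X$, then $AX'$ is a $\partial$-stable
ideal. So $AX'=A$ and $X'\supseteq\nabla_+A$. Thus $X$ is irreducible and
contains a unit. If $[f,X]=0$ and $f\neq0$, then $0\ne fX\subseteq
\ker\nabla_+$, so $f$ is a unit; this contradicts $\dim X\ge2$. The same
applies to $Y$. Next, $XY$ is an ideal of $\g$ of codimension at most
$1$. Since $2fg'=[1,fg]+[f,g]$ and some $g'$ is a unit, $\g$ is perfect,
so $XY=\g$. By Lemma~\ref{simple}, $\Ham$ is simple.

Finally,
$$F_x(y,z)=\tfrac12x^3\,\nabla_+(yz'-zy').$$
For a unit $y$, the map $z\mapsto yz'-zy'$ has kernel $ky$. So $F\ne0$ if
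$\dim Y\ge3$. Otherwise $\dim X=\dim Y=2$ and $\dim\Ham=7$. Then $F=0$ on
both wings by Lemma~\ref{equi}(a).
\end{example}

\section{Idempotents}\label{sec:peirce}

We now set up a Peirce decomposition for idempotents of which only one
component is known to lie in the kernel of $F$.

An \emph{admissible idempotent} is a pair $(w,y)$ with $0\ne w\in K^+$,
$y\in Y$, $Q_wy=w$ and $Q_yw=y$. Then $w$, $h=[w,y]$, $y$ is an
$\mathfrak{sl}_2$-triple. We write $e=\ad w$ and $f=\ad y$.

\begin{lemma}\label{jm}
If $0\ne w\in K^+$ and $w\in Q_wY$, then there is an admissible
idempotent $(w,y)$.
\end{lemma}

\begin{proof}
Let $w=Q_wy'$ and $h=[w,y']$, so that $[h,w]=2w$. Let $y$ be the
component of $y'$ in the generalized $(-2)$-eigenspace of $\ad h$. Then
$[w,y]=h$. The element $z=[h,y]+2y$ satisfies $[w,z]=0$, whence
$[h,z]=[[w,z],y]=0$. As $z$ lies in the generalized $(-2)$-eigenspace,
$z=0$.
\end{proof}

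\begin{lemma}\label{peirce}
Let $(w,y)$ be an admissible idempotent. Then $\ad h$ is diagonalizable
with eigenvalues in $\mathbb F_3$. Write
$$X=X_2\oplus X_1\oplus X_0,\quad \g=\g_{-1}\oplus\g_0\oplus\g_1,\quad
Y=Y_2\oplus Y_1\oplus Y_0,$$
where $h$ acts by $i$ on $X_i$ and $\g_i$, and by $-i$ on $Y_i$. Then:
\begin{enumerate}
\item[\rm(a)] $e^2:Y_2\to X_2$ is bijective with inverse $f^2$, and
$e^2(Y_1+Y_0)=0$;
\item[\rm(b)] $e:Y_1\to\g_1$ and $e:\g_{-1}\to X_1$ are bijective with
inverse $f$;
\item[\rm(c)] $[X_2,Y_0]=[\g_1,X_2]=[\g_1,Y_0]=[\g_1,\g_1]=0$;
\item[\rm(d)] $[y,x]=eQ_yx$ and $F_y(w,x)=-Q_yx$ for $x\in X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We also write $h$ for $\ad h$. The $\mathfrak{sl}_2$-relations give
\begin{align*}
fe&=-h,& f^2e^2&=2h(h+1)&&\text{on }\ker f,\\
ef&=h,& e^2f^2&=2h(h-1)&&\text{on }\ker e .
\end{align*}
The equation $F_w(y,Y)=0$ says that $e^2(h+2)=0$ on $Y$. Hence the
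derivation $h^3-h$ vanishes on $Y$. By faithfulness it vanishes on $\g$,
and then on $X$. Part (a) is now clear.

We have $fe=\Id$ on $Y_1$ and $ef=\Id$ on $X_1$. If $d\in\g_1$ and
$fd=0$, then $d=f^2e^2d=0$. Likewise $e$ is injective on $\g_{-1}$. This
proves (b).

Since $eY_0\subseteq\g_{-1}$ and $e^2Y_0=0$, we get $eY_0=0$. Let
$a\in Y_2$, $v,v'\in Y_1$ and $z\in Y_0$. The four relations in (c) are
the expansions of $e^2[a,z]=0$, $F_w(v,a)=0$, $e[v,z]=0$ and
$e^2[v,v']=0$.

In (d), $fx\in\g_1$, so $fx=ef^2x$ by (b). Also
$F_y(w,x)=-hQ_yx+f^2x=2Q_yx$.
\end{proof}

The indices are residues modulo $3$. For example, $[y,X_0]\subseteq\g_1$
may be nonzero, unlike in a Jordan pair. For $x\in X_0$ define
$$\Phi_x:Y_1\to X_1,\qquad \Phi_xv=[ev,x]=e[v,x].$$

\begin{lemma}\label{xzero}
Let $(w,y)$ be an admissible idempotent and $x\in X_0$.

{\rm(a)} If $x\notin K^+$, then $\Phi_x$ is bijective, $X_1\ne0$ and
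$H^-\ne0$.

{\rm(b)} If $x\in K^+$, then $Q_xY\ne X$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{inner}(c), $\ad x$ is injective on $Y$ and
$[\g_1,x]=X_1$. So $\Phi_x$ is bijective by Lemma~\ref{peirce}(b).
Moreover $[y,x]\neq0$. By Lemma~\ref{peirce}(d) we get $Y_1\ne0$ and
$F_y\ne0$.

(b) Otherwise $Q_xz=x$ for some $z\in Y_0$. Then $F_x(z,Y)=0$ says that
$[x,z]$ acts on $Q_xY=X$ as the scalar $2$. But
$[[x,z],w]=[[w,z],x]=0$.
\end{proof}

\begin{lemma}\label{unital}
Suppose $Q_wY=X$ for some $w\in K^+$. Then $L\cong\TKK(J)$ for a simple
linearly Jordan algebra $J$ on $X$ with unit $w$, and $K^+$ is a unital
Jordan subalgebra of $J$.
\end{lemma}

\begin{proof}
Choose an admissible idempotent $(w,y)$. Then $X=X_2$, so $\g_1$ and
$Y_0$ commute with $X$. Hence $\g_1=0$ and $Y=Y_2$, and $Q_w$, $Q_y$ are
mutually inverse. Moreover $F_y(w,x)=2Q_yx-2Q_yx=0$ for all $x\in X$, so
$y\in K^-$ by Lemma~\ref{equi}(a).

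With $\n$ as in \S\ref{sec:mod}, $F$ vanishes on
$(kw+X\otimes\n,\ ky+Y\otimes\n)$. The proof of Lemma~\ref{obs} shows
that this is a Jordan pair. A Jordan pair with an invertible element $y$
is the pair of the unital Jordan algebra with product
$xz=\frac12\{x,y,z\}$ \cite[1.9--1.11]{L}. Reading off the multilinear
terms gives $L\cong\TKK(J)$. The same fact applies to $(K^+,K^-)$.
Ideals of $J$ are submodules of $X$, so $J$ is simple.
\end{proof}

\section{Pairs of dimension three}\label{sec:two}

This section contains the first recognition theorem. Only its last step
uses finite dimensionality or the fact that $k$ is an algebraically
closed field.

\begin{theorem}\label{three}
Let $(w,y)$ be an admissible idempotent with $X_1\neq0$. Suppose that
$H^-\ne0$ and that $\Phi=\Phi_x$ is bijective for some $x\in X_0$. Then
$X_2$, $X_1$ and $X_0$ have dimension $1$, and $\dim Y\le3$.
\end{theorem}

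\begin{proof}
For $a,a'\in Y_2$, $u\in X_1$ and $v,v'\in Y_1$ put
\begin{gather*}
a\cdot u=[ea,u],\qquad a\cdot v=-[ea,v]=-[ev,a],\qquad
a*a'=\tfrac12\{a,w,a'\},\\
\lan u,v\ran=[ev,u]\in X_2,\qquad \beta(v,v')=\lan\Phi v,v'\ran .
\end{gather*}
Then $C=(Y_2,*)$ is a commutative algebra with unit $y$, and $y$ acts as
the identity on $X_1$ and $Y_1$. Expanding $e^2[a,v]=0$, and using
$F_w=0$, we get
\begin{equation}\label{r1}
e(a\cdot v)=[ea,ev]=[Q_wa,v],\qquad [ea',Q_wa]=-Q_w(a*a').
\end{equation}
Also $[ea,X_0]=e[a,X_0]\subseteq e\g_1=0$. It follows that
\begin{equation}\label{r2}
a\cdot\Phi v=\Phi(a\cdot v),\qquad
[ea,\beta(v,v')]=\beta(a\cdot v,v')+\beta(v,a\cdot v').
\end{equation}
Since $\g_1$ is abelian, $\lan\Phi_{x'}v,v'\ran$ is symmetric in $v,v'$
for every $x'\in X_0$. In particular $\beta$ is symmetric.

\smallskip
(I) \emph{If $a\cdot Y_1=0$ or $[a,X_1]=0$, then $a=0$.} The two
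conditions are equivalent by \eqref{r2}, because $e[a,u]=a\cdot u$ and
$e$ is injective on $\g_{-1}$. The elements satisfying them form a
$\g_0$-stable space which is annihilated by $\g_1$ and by
$\g_{-1}=[y,X_1]$. This is a proper submodule of $Y$, so it is zero.

\smallskip
(II) \emph{Consequences of \eqref{cyc}.} Let $\psi\in H^-$ and
$b=\psi(w,x)\in Y_1$. Comparing eigenvalues of $h$, we see that
$\psi(X_i,X_j)\subseteq Y_l$ where $i+j+l\equiv0\bmod3$. We apply the
mirror image of \eqref{cyc} to several triples, using
Lemma~\ref{peirce}(c) each time.

A triple in $X_2\times X_2\times X_1$ gives $[\psi(X_2,X_2),X_1]=0$, so
$\psi(X_2,X_2)=0$ by (I). Let $x'\in X_0$ and $u,u'\in X_1$. The triples
$(w,x,x')$, $(w,x',u)$ and $(x,u,u')$ give, after applying $e$,
\begin{align}
\Phi\psi(w,x')&=\Phi_{x'}b,\label{b1}\\
Q_w\psi(x',u)&=\lan u,\psi(w,x')\ran,\label{b2}\\
\Phi\psi(u,u')&=\gamma(u')\cdot u-\gamma(u)\cdot u',\label{b3}
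\end{align}
where $\gamma(u)=\psi(x,u)\in Y_2$. The triple $(w,x,Q_wa)$ and
\eqref{r1} give
\begin{equation}\label{b4}
\psi(x,Q_wa)=-a\cdot b .
\end{equation}
Applying $\ad(ea')$ to \eqref{b4} and using \eqref{r1} again, we get
\begin{equation}\label{b5}
a'\cdot(a\cdot b)=(a*a')\cdot b .
\end{equation}

\smallskip
(III) \emph{If $\psi\neq0$, then $a\mapsto a\cdot b$ is a bijection
$C\to Y_1$, and $C$ is alternative.} For $u=\Phi v$, \eqref{b2} and
\eqref{b1} show that
$$Q_w\psi(x',u)=\lan\Phi\psi(w,x'),v\ran=\lan\Phi_{x'}b,v\ran
=\lan\Phi_{x'}v,b\ran\in\lan X_1,b\ran=Q_w\gamma(X_1).$$
As $\psi$ is surjective and $\psi(X_2,X_2)=0$, we have
$Y_2=\psi(X_0,X_1)$. Hence $\gamma(\Phi v_0)=y$ for some $v_0\in Y_1$.

Let $u=\Phi v$ and $u'=\Phi v'$. Applying $\ad(ev)$ to $\psi(x,u')$ gives
$$-\gamma(u')\cdot v=\psi(u,u')+\psi(x,\lan u',v\ran).$$
By \eqref{b3} and \eqref{b4} this yields
$$\gamma(u')\cdot v+\gamma(u)\cdot v'\in C\cdot b .$$
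Taking $v=v'=v_0$ shows $v_0\in C\cdot b$. Taking $v'=v_0$ and using
\eqref{b5} then shows $Y_1=C\cdot b$. If $a\cdot b=0$, then
$a\cdot Y_1=0$ by \eqref{b5}, so $a=0$.

With $\tilde a=\ad a$ we have $a\cdot v=\tilde aev$ and
$a*a=\tilde a^2w$. Since $e^2v=0=\tilde a^2ev$,
$$(a*a)\cdot v=(\tilde a^2e+\tilde ae\tilde a+e\tilde a^2)ev
=a\cdot(a\cdot v).$$
By \eqref{b5}, the commutative algebra $C$ is therefore alternative.

\smallskip
(IV) \emph{For $x'\in X_0$ we have
$[\g_{-1},x']\subseteq[\g_1,[\g_1,x']]$.} Formula \eqref{b1} for
$\psi=F_y$ reads $\Phi Q_yx'=\Phi_{x'}Q_yx$, by Lemma~\ref{peirce}(d).
Hence
$$[[y,\Phi v],x']=[[y,x'],\Phi v]=\beta(v,Q_yx')
=\lan\Phi_{x'}Q_yx,v\ran ,$$
and $\g_{-1}=[y,\Phi Y_1]$.

\smallskip
(V) \emph{$X_2$ is an irreducible $\g_0$-module.} Let $M_2\subseteq X_2$
be $\g_0$-stable, and put $M_1=[\g_{-1},M_2]$ and $M_0=[\g_{-1},M_1]$.
From $[\g_1,M_2]=0$ we get $[\g_1,M_1]\subseteq M_2$ and
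$[\g_1,M_0]\subseteq M_1$. By (IV), $[\g_{-1},M_0]\subseteq M_2$. So
$M_2+M_1+M_0$ is a submodule of $X$.

\smallskip
(VI) \emph{$C$ is simple.} Fix $\psi\ne0$. Let $\m$ be an ideal of $C$
and $M_2=Q_w\m$. By (V) it suffices to show that $M_2$ is stable under
$\g_0=[X_2,Y_2]+[X_1,Y_1]+[X_0,Y_0]$. The last summand annihilates $X_2$.
By \eqref{r1}, $M_2$ is stable under $eY_2$, and hence under all
$$[Q_wa,a']=e[ea,a']-[ea,ea'].$$
For $a\in\m$ we have $[[u,v],Q_wa]=\lan u,a\cdot v\ran$ with
$a\cdot v\in\m\cdot b$. It remains to see that
$\beta(\m\cdot b,Y_1)\subseteq M_2$. Note that $[ea,X_2]\subseteq M_2$
for $a\in\m$. So \eqref{r2} with $v=v'=b$ gives
$\beta(\m\cdot b,b)\subseteq M_2$, and then \eqref{r2} with $v=b$ gives
the claim.

\smallskip
(VII) \emph{Conclusion.} In a commutative alternative ring of
characteristic $3$, cubing is a homomorphism into the centre. This
follows from Artin's theorem and the associator identity
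$(a^3,a',a'')=3a^2(a,a',a'')$; see \cite{ZSSS}. Since $C$ is simple,
cubing is injective. So $C$ is a field, and $C=k$. Thus $X_2$, $Y_1$ and
$X_1$ have dimension $1$. By (IV), $\{x'\in X_0:\Phi_{x'}=0\}$ is a
proper submodule, so $\dim X_0=1$. Finally $Y=\psi(\Lambda^2X)$ has
dimension at most $3$.
\end{proof}

\section{Inner ideals of codimension one}\label{sec:hyp}

In this section we characterize the Hamiltonian algebras. We first
describe a module attached to any inner ideal $B$ with $0\ne B\ne X$. Put
$$P=\{d\in\g:[d,B]\subseteq B\},\qquad \bar X=X/B,\qquad N=\g/P .$$
Then $[B,Y]\subseteq P$, and $N\ne0$ since $X$ is irreducible. The
subalgebra $M=B+P+Y$ acts on $L/M=\bar X\oplus N$. Elements of $Y$ map
$\bar X$ to $N$ and annihilate $N$. Elements of $B$ map $N$ to $\bar X$
and annihilate $\bar X$. We write these actions by juxtaposition. We have
$N=Y\bar X$, and no nonzero element of $N$ is annihilated by $B$. For
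$w\in B$ and $v\in Y$, the elements $Q_wv$ and $Q_vw$ act as $wvw$ and
$vwv$.

\begin{theorem}\label{hyper}
Suppose $K^+\ne X$ and $X$ has an inner ideal $B$ of codimension $1$.
Then $L$ is of type {\rm(III)}.
\end{theorem}

\begin{proof}
If $\dim X=1$, then $\dim\g=\dim Y=1$ and $F=0$. So $\dim X\ge2$, and
$\dim Y\ge3$ by Lemma~\ref{equi}(a). Choose $n\in X^*$ with kernel $B$,
and $x_0\in X$ with $n(x_0)=1$.

\smallskip
(I) \emph{$\dim N=1$.} Identify $\bar X$ with $k$. Each $v\in Y$ then
defines a vector $\bar v\in N$, and each $w\in B$ defines a linear form
on $N$. Let $0\ne\varphi\in H^+$ and $\Omega=n\circ\varphi\neq0$. Modulo
$P$, \eqref{cyc} reads
$$\Omega(y,z)\bar v+\Omega(z,v)\bar y+\Omega(v,y)\bar z=0 .$$
If $\dim N\ge2$, this forces $\dim N=2$ and shows that $\Omega$ is
induced by an alternating form on $N$.

Let $d=[w,v]$ and $t=w(\bar v)$. Then $d$ acts on $\bar X$ by $t$, and
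$$\overline{[d,y]}=-t\bar y-w(\bar y)\bar v .$$
This endomorphism of $N$ has trace $-3t=0$. The equivariance of $\varphi$
gives $t\Omega=0$. So $B$ annihilates $N$, a contradiction.

\smallskip
(II) \emph{Realization by power series.} By (I) there are $\lambda\in\g^*$
with kernel $P$ and $m\in Y^*$ such that $\lambda([x,y])=n(x)m(y)$. The
kernel of $m$ is $P$-stable. Choose $y_0$ with $m(y_0)=1$, and put
$d_0=[x_0,y_0]$ and $D=\ad d_0$.

Let $\mathcal O$ be the algebra of divided power series
$\sum_{i\ge0}c_it^{(i)}$, with its derivation
$\partial t^{(i)}=t^{(i-1)}$. Map $X$, $Y$ and $\g$ to $\mathcal O$ by
$$\hat x=\sum n(D^ix)t^{(i)},\quad \hat y=\sum m(D^iy)t^{(i)},\quad
\hat d=\sum\lambda(D^id)t^{(i)} .$$
Since $\g=kd_0\oplus P$, there is $\chi\in\g^*$ such that
$n([d,x])=\lambda(d)n(Dx)+\chi(d)n(x)$. There is a similar formula for
$m$. Also
$\lambda([d_1,d_2])=\lambda(d_1)\lambda(Dd_2)-\lambda(d_2)\lambda(Dd_1)$.
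By the Leibniz rule, $\widehat{[x,y]}=\hat x\hat y$, the bracket of $\g$
becomes $[f,g]=fg'-gf'$, and
$$\widehat{[d,x]}=\hat d\,\hat x'+p_d\,\hat x,\qquad
\widehat{[d,y]}=\hat d\,\hat y'+q_d\,\hat y$$
for certain $p_d,q_d\in\mathcal O$ depending linearly on $d$. The maps on
$X$ and $Y$ are injective, because their kernels are proper submodules.

We have $\hat x_0\hat y_0=\hat d_0=1$. Multiplying all $\hat x$ by
$\hat y_0$ and all $\hat y$ by $\hat x_0$ preserves the form of these
formulas. So we may assume $\hat x_0=\hat y_0=1$. We now drop the hats on
$X$ and $Y$.

The symmetry of the triple products gives
$$p_{[x,y]}=yx'+\kappa(y)x,\qquad q_{[x,y]}=xy'+\tau(x)y,$$
where $\kappa(y)=p_{[x_0,y]}$ and $\tau(x)=q_{[x,y_0]}$. The Jacobi
identity for $d,x_0,y_0$ gives $p_d+q_d=-\hat d'$. Hence
$$(\kappa(y)-y')\,x=-(\tau(x)-x')\,y .$$
Putting $x=1$ shows that $\kappa(y)=y'+\alpha y$ for a fixed
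$\alpha\in\mathcal O$. Therefore $p_d=\nabla_+\hat d$ and
$q_d=\nabla_-\hat d$. Since $\g$ is faithful on $X$, the map
$d\mapsto\hat d$ is injective.

We have thus identified $X$, $Y$ and $\g$ with subspaces of $\mathcal O$
in such a way that \eqref{hambr} holds. Moreover
$$1\in X\cap Y,\qquad \g=XY\supseteq X+Y,\qquad \partial\g\subseteq\g,$$
and $\nabla_+\g\subseteq X$, $\nabla_-\g\subseteq Y$. In particular
$\alpha=\nabla_+1\in\g$.

\smallskip
(III) \emph{$\g$ is a subalgebra of $\mathcal O$.} Let
$A=\{a\in\mathcal O:a\g\subseteq\g\}$. This is a $\partial$-stable
subalgebra contained in $\g$. It is $\partial$-simple, since some
derivative of any nonzero element has a nonzero constant term. For
$y\in Y$ and $f\in\g$,
$$f\,\nabla_+y=y\,\nabla_+f+(fy'-yf')\in YX+[\g,\g]\subseteq\g .$$
So $\nabla_+Y\subseteq A$. The kernels of $\nabla_\pm$ on $\mathcal O$
have dimension $1$, whence
$$\dim A\ge\dim Y-1\ge\dim\g-2 .$$
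In particular $A\ne k$, so $\dim A\ge3$ by \cite{H}. A commutative
algebra of this dimension cannot act faithfully on $\g/A$, which has
dimension at most $2$. The annihilator of $\g/A$ is a $\partial$-stable
ideal of $A$, so it equals $A$. Thus $\g=A$.

By irreducibility, $X=\nabla_+A$ and $Y=\nabla_-A$. So
$L\cong\Ham(A,\partial,\alpha)$.
\end{proof}

\section{The classification}\label{sec:cla}

To apply the two recognition theorems we must produce a nonzero proper
inner ideal, and idempotents in it. This is done here.

\begin{lemma}\label{nonzero}
If $(X,Y)$ is not a Jordan pair, then $0\ne K^+\ne X$ after possibly
exchanging $X$ and $Y$.
\end{lemma}

\begin{proof}
We may assume $K^+\ne X$. Suppose $K^+=0$. We show that $0\ne K^-\ne Y$.
We have $r=\dim H^+\ge\dim X$, so $\dim X<\dim Y$ by
Lemma~\ref{equi}(c). By symmetry, $K^-\ne0$.

Suppose $K^-=Y$. By Lemma~\ref{inner}(c), $[x,y]\neq0$ for all nonzero
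$x\in X$ and $y\in Y$. This implies $Q_y\ne0$ for $y\ne0$. Indeed,
$Q_y=0$ would give $[Q_xy,y]=0$ by Lemma~\ref{obs}(b). Then $Q_xy=0$ for
all $x$, and $[X,y]=0$ by faithfulness.

Choose an inner ideal $Q_zX\neq0$ of least dimension. It equals $Q_aX$
for each of its nonzero elements $a$. The mirror images of
Lemmas~\ref{jm} and \ref{peirce} give an idempotent $(w,y)$ with
$Y_2=Q_zX$. For $0\ne a\in Y_2$, the map $Q_a$ vanishes on $X_1+X_0$ by
Lemma~\ref{obs}(c). So $Q_a:X_2\to Y_2$ is bijective. Its determinant is
a form of positive degree on $Y_2$ without nontrivial zeros. Hence
$\dim Y_2=\dim X_2=1$. Moreover $[Y_2,X_0]=0$, so $X_0=0$.

Let $s=\dim X_1=\dim\g_{-1}$. Since $\ad w$ embeds $Y_0$ in $\g_{-1}$, we
have $\dim Y_0\le s$. Since $\g_1$ embeds in $\Hom(X_1,X_2)$, we have
$\dim Y_1\le s$. If $s=0$, then $\dim Y=1$, which is impossible. By
Lemma~\ref{equi}(c), $(Y_2\otimes Y_0)\oplus\Lambda^2Y_1$ maps onto
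$X_1^r$, and $r\ge s+1$. So $s(s+1)\le s(s+1)/2$, a contradiction.
\end{proof}

\begin{lemma}\label{special}
Let $U=U'\oplus U''$ be finite-dimensional. Let
$0\ne W^+\subseteq\Hom(U'',U')$ and $W^-\subseteq\Hom(U',U'')$ be
subspaces with $wvw\in W^+$ and $vwv\in W^-$ for all $w\in W^+$,
$v\in W^-$. Suppose that $0$ and $U$ are the only graded subspaces stable
under $W^\pm$.

{\rm(a)} If $0\ne w\in W^+$ has minimal rank, then $wv$ is not nilpotent
for some $v\in W^-$.

{\rm(b)} If all nonzero elements of $W^+$ are surjective, and
$uy=\Id_{U'}$ for some $u\in W^+$ and $y\in W^-$, then $\dim U'=1$.
\end{lemma}

\begin{proof}
(a) In the Lie algebra $\frl=W^++[W^+,W^-]+W^-\subseteq\End U$ consider
$$\Sigma=\{s\in\frl:s^2=0,\ s\frl s=0\}.$$
Let $s,t\in\Sigma$ and $a\in\frl$. Then $sts=0$ and
$stast=s[t,a]st+satst=0$, and the same holds with $s$ and $t$ exchanged.
It follows that $[s,t]\in\Sigma$. By Jacobson's theorem on weakly closed
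sets of nilpotent operators \cite[II.2]{J1}, $\Sigma$ has a nonzero
common kernel.

The set $\Sigma$ is stable under conjugation by the grading torus and by
all $1+z$ with $z\in W^\pm$. These operators generate a group that
preserves the common kernel. So the kernel is graded and $W^\pm$-stable,
and $\Sigma=0$.

Hence $wvw\ne0$ for some $v\in W^-$. By minimality, $wvw$ and $w$ have
the same image. So $wv$ maps this image onto itself.

(b) Let $w\in W^+$ and $v\in W^-$. Choose eigenvalues $\lambda$ of $wy$
and $\mu$ of $uv$ on $U'$. The elements
$$uy(w-\lambda u)yu=(wy-\lambda)u\quad\text{and}\quad(uv-\mu)u$$
of $W^+$ are not surjective, so they vanish. Thus $wy=\lambda$ and
$uv=\mu$. Since $wvu+uvw\in W^+$, the operator
$(wvu+uvw)y=wv+\mu\lambda$ is a scalar too. So all $wv$ are scalars on
$U'$, and $kz+W^-z$ is a stable subspace for every $z\in U'$.
\end{proof}

Put
$$B=\{x\in K^+:Q_xY\ne X\}.$$
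By Lemma~\ref{inner}, $B$ contains every proper inner ideal of $X$,
including $Q_xY$ for $x\in B$. So if $B$ is a subspace and $K^+\neq X$,
then $B$ is the largest proper inner ideal.

\begin{proposition}\label{dich}
Suppose $K^+\ne X$ and $B$ is a nonzero subspace. Then $\codim B=1$ or
$\dim X=\dim Y=3$.
\end{proposition}

\begin{proof}
Suppose that some admissible idempotent has an element
$x\in X_0\setminus B$. Then $x\notin K^+$ by Lemma~\ref{xzero}(b). By
Lemma~\ref{xzero}(a) and Theorem~\ref{three}, $\dim X=3$ and
$\dim Y\le3$. As $H^+\ne0$, we get $\dim Y=3$. We may therefore assume
that $X_0\subseteq B$ for every admissible idempotent. We use the module
$L/M=\bar X\oplus N$ of \S\ref{sec:hyp}.

\smallskip
(I) \emph{No nonzero element of $\bar X$ is annihilated by $Y$.} The
subspace $B'=\{x\in X:[x,Y]\subseteq P\}$ is an inner ideal, because
$$[Q_xv,v']=[x,[[x,v],v']]-[[x,v],[x,v']].$$
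It is proper since $P\neq\g$. So $B'=B$.

\smallskip
(II) \emph{If $w\in B$ and $wv$ is not nilpotent on $\bar X$ for some
$v\in Y$, then $wN=\bar X$, and $uy=\Id_{\bar X}$ for some $u\in B$,
$y\in Y$.} Call an element of $B$ \emph{active} if it satisfies this
hypothesis. If $w$ is active, so is $Q_wv$, since $(Q_wv)v=(wv)^2$.
Choose an inner ideal $I\subseteq Q_wY$ that is minimal among those
containing an active element $u$. Then $Q_uY=I\ni u$. By Lemma~\ref{jm}
there is an admissible idempotent $(u,y)$.

The element $h=[u,y]$ acts on $\bar X$ as the idempotent operator $uy$.
Its kernel is the image of $X_0$, which is zero. So $uy=\Id$. Since
$u\in Q_wY$ acts in the form $wv'w$, the map $w$ is onto $\bar X$.

\smallskip
(III) By (I), $B$ acts nontrivially on a minimal graded subspace of $L/M$
stable under $B$ and $Y$. Lemma~\ref{special}(a) then gives an active
element. So $uy=\Id$ for some $u,y$ by (II).

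Let $U=U'\oplus U''$ be an irreducible graded quotient of $L/M$ for the
action of $B$ and $Y$. Then $U''=YU'$, so $U'\ne0$, and $uy=\Id$ on $U'$.
By Lemma~\ref{special}(a) and (II), the nonzero maps $U''\to U'$ of
minimal rank induced by $B$ are surjective. Hence all nonzero ones are.
By Lemma~\ref{special}(b), $\dim U'=1$.

Let $n\in X^*$ be the projection onto $U'\cong k$. A nonzero linear form
on $U''$ defines $\lambda\in\g^*$ with $\lambda([x,v])=n(x)m(v)$, where
$0\ne m\in Y^*$. For $x\in\ker n$, Lemma~\ref{obs}(b) gives
$$n(Q_xv)\,m(v)=\lambda([Q_xv,v])=\lambda([x,Q_vx])=0$$
for all $v\in Y$. So $n(Q_xY)=0$. Thus the hyperplane $\ker n\supseteq B$
is an inner ideal, and it equals $B$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The algebras listed are simple by Lemma~\ref{simple} and
\S\ref{sec:mod}. The three types are distinguished by $F$ and by the
dimension. Conversely, let $L$ be simple. If $(X,Y)$ is a Jordan pair,
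then $L$ is of type (I) by Lemma~\ref{simple}. Otherwise we may assume
$0\ne K^+\ne X$ by Lemma~\ref{nonzero}. The list is stable under
exchanging $X$ and $Y$, which in (III) replaces $\alpha$ by $-\alpha$.

\smallskip
\emph{We claim that $B$ is an inner ideal of codimension $1$, or that
$\dim X=\dim Y=3$.} If $B=K^+$, this is Proposition~\ref{dich}. Otherwise
$L=\TKK(J)$ as in Lemma~\ref{unital}, and $K^+$ is a unital Jordan
subalgebra of $J$.

Suppose $K^+$ contains an idempotent $c\ne0,1$. Then $(c,c)$ is an
admissible idempotent, and $x=1-c\in X_0$ has $\Phi_x=\Id$. If $X_1=0$,
then $\g_{\pm1}=0$ and $X_2$ would be a nonzero proper submodule. So
$X_1\ne0$. Also $H^-\ne0$, by the symmetry of $\TKK(J)$.
Theorem~\ref{three} gives $\dim J=3$.

Suppose $K^+$ has no such idempotent. Then $K^+=k1\oplus Z$ for a nil
ideal $Z$, by the theorem of Albert and Jacobson \cite[Ch.~V]{J2}. For
$x\in Z$ the operator $Q_x$ on $J$ is nilpotent, since
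$Q_{x^2}=Q_x^2$. For $x\in K^+\setminus Z$ the inner ideal $Q_xJ$
contains $1$, so it equals $J$. Hence $B=Z$. If $Z=0$ and $s=\dim J$,
then $\dim H^+\ge s-1$. Lemma~\ref{equi}(c) would give
$s(s-1)\le s(s-1)/2$, so $s=1$ and $K^+=X$. Thus $B\ne0$, and
Proposition~\ref{dich} applies. The claim is proved.

\smallskip
In the first case of the claim, $L$ is of type (III) by
Theorem~\ref{hyper}. So let $\dim X=\dim Y=3$. Then $\dim H^+=1$ by
Lemma~\ref{equi}(c), and $\dim K^+=2$. If $B=K^+$, then
Theorem~\ref{hyper} applies again. Otherwise $L=\TKK(J)$, and the
$2$-dimensional algebra $K^+$ contains an idempotent $c\neq0,1$ or an
element $\xi\ne0$ with $\xi^2=0$.

In the first case the Peirce spaces are $X_2=kc$, $X_1=kb$ and
$X_0=k(1-c)$. We have $cb=\frac12b$ and
$$b^2=Q_b(1-c)+Q_bc=\mu c+\nu(1-c).$$
If $\mu$ or $\nu$ vanished, then $X_0+X_1$ or $X_2+X_1$ would be an
ideal. So $\mu\nu\ne0$. Rescaling $b$ gives $J\cong J_\ep$ with
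$\ep\ne0$. Also $\ep\ne1$, since $J$ is not Jordan.

In the second case $Q_\xi=2R_\xi^2$ is nilpotent. Extend $1,\xi$ to a
basis by $\eta$. Then $\xi\eta\in k1+k\xi$. Adding a scalar to $\eta$, we
may assume $\xi\eta\in k1$. As $k\xi$ is not an ideal, we may assume
$\xi\eta=1$. Write $\eta^2=\lambda+\mu\xi+\nu\eta$. Identity \eqref{linj}
for $\eta,\eta,\xi$ gives $\nu[R_\eta,R_\xi]=0$. Since
$[R_\xi,R_\eta]\xi=\xi$, we get $\nu=0$. Replacing $\eta$ by
$\eta+\lambda\xi$ gives $\eta^2=\mu\xi$. Here $\mu\ne0$, because
otherwise $J$ is the Jordan algebra of a quadratic form. Rescaling $\xi$
and $\eta$ by mutually inverse scalars gives $J\cong J_\infty$.
\end{proof}

\section{Graded-simple Lie algebras of type $\rmb_2$}\label{sec:b2}

In this last section $k$ is any ring containing $\frac12$, and there are
no finiteness assumptions. We recall the definition of \cite{NT}, which
makes sense without $\frac13$. Let
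$\Delta=\{\pm2\ep_1,\pm2\ep_2,\pm\ep_1\pm\ep_2\}$. A Lie algebra $L$ is
\emph{$\rmb_2$-graded-simple} if the following hold.
\begin{itemize}
\item[-] $L=\bigoplus L_\alpha^\lambda$ is graded by the root lattice and
by $\Lambda$, with $\alpha\in\Delta\cup\{0\}$, and the root space for
$\alpha=0$ is $\sum_{\alpha\in\Delta}[L_\alpha,L_{-\alpha}]$.
\item[-] For each $\alpha\in\Delta$ there are nonzero
$x_\alpha\in L_\alpha^0$ and $y_\alpha\in L^0_{-\alpha}$ such that
$[x_\alpha,y_\alpha]$ acts on every $L_\beta$ by the Cartan integer
$\lan\beta,\alpha^\vee\ran$.
\item[-] $L$ has no $\Lambda$-graded ideals other than $0$ and $L$.
\end{itemize}
Such an $L$ is $3$-graded, with
$X=L_{2\ep_1}\oplus L_{\ep_1+\ep_2}\oplus L_{2\ep_2}$ and $Y$ the sum of
the opposite root spaces.

\begin{proof}[Proof of Theorem B]
The first part of the proof of Lemma~\ref{simple} shows that $\g=[X,Y]$,
and that $X$ and $Y$ are faithful and have no $\Lambda$-graded submodules
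except the trivial ones. Put
$$(w,y)=(x_{2\ep_1},y_{2\ep_1}),\qquad
(u_1,v_1)=(x_{\ep_1+\ep_2},y_{\ep_1+\ep_2}).$$
It suffices to prove that $(X,Y)$ is a Jordan pair. It is then
graded-simple, with Tits-Kantor-Koecher algebra $L$. By the Triangle
Criterion \cite[\S2]{NT}, the idempotents $(w,y)$ and $(u_1,v_1)$ give a
triangle covering it.

The $3$-torsion of $L$ is a graded ideal. If it is zero, $(X,Y)$ is a
Jordan pair by \cite[2.2]{L}. So let $3L=0$. The identities of
Lemma~\ref{obs} remain valid, and $K^\pm$ are graded additive subgroups
in the sense that $F$ may be tested on homogeneous elements.
Lemma~\ref{equi}(a),(b) hold for $\Lambda$-homogeneous $\varphi$.

Let $x\in L_{2\ep_i}$ be homogeneous. Then
$F_x(L_{-\ep_1-\ep_2},Y)=0$, because the resulting degrees are not roots.
So $L_{2\ep_i}\subseteq K^+$, and likewise $L_{-2\ep_i}\subseteq K^-$.
Thus $(w,y)$ is admissible. Its Peirce spaces are the root spaces, and
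Lemma~\ref{peirce} holds with the same proof. Moreover $[v_1,u_1]$ acts
on $Y$ as $2$, so $F_{v_1}(u_1,X)=0$ and $v_1\in K^-$.

Let $x=x_{2\ep_2}\in X_0$. The map $\Phi_x=-\ad w\ad x$ on $Y_1$ is
bijective, by Lemma~\ref{peirce}(b) for $(x,y_{2\ep_2})$ and for $(w,y)$.

Suppose $K^-\ne Y$. Then $H^-$ contains a nonzero homogeneous $\psi$.
Steps (I)--(VI) of the proof of Theorem~\ref{three} apply, with graded
submodules and graded ideals in place of submodules and ideals. They show
that $Y_1=C\cdot b$ is a copy of the graded-simple commutative
alternative algebra $C=Y_2$.

The homogeneous elements of $C$ with cube zero span a proper graded
ideal, so they vanish. Hence for every nonzero homogeneous $a\in C$ the
central element $a^3$ generates $C$, and $a*C=C$. Writing $v_1=a\cdot b$,
we obtain from \eqref{b5}
$$Y_1=C\cdot v_1=\{Y_2,w,v_1\}\subseteq\{K^-,K^+,K^-\}\subseteq K^-,$$
where the last inclusion is Lemma~\ref{obs}(c). So $K^-=Y$, a
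contradiction. By symmetry $K^+=X$, and $(X,Y)$ is a Jordan pair.
\end{proof}

\begin{thebibliography}{BKLLS}

\bibitem[Be]{Be} G.~Benkart, \emph{On inner ideals and ad-nilpotent
elements of Lie algebras}, Trans. Amer. Math. Soc. \textbf{232} (1977),
61--81.

\bibitem[BKK]{BKK} G.~Benkart, A.~I. Kostrikin and M.~I. Kuznetsov,
\emph{The simple graded Lie algebras of characteristic three with
classical reductive component $L_0$}, Comm. Algebra \textbf{24} (1996),
223--234.

\bibitem[Bl]{Bl} R.~J. Blattner, \emph{Induced and produced
representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{144}
(1969), 457--474.

\bibitem[BKLLS]{BKLLS} S.~Bouarroudj, A.~Krutov, A.~Lebedev, D.~Leites
and I.~Shchepochkina, \emph{Restricted simple Lie (super)algebras in
characteristic $3$}, arXiv:1809.08582.

\bibitem[GK]{GK} T.~B. Gregory and M.~I. Kuznetsov, \emph{On graded Lie
algebras of characteristic three with classical reductive null
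component}, arXiv:1706.00534.

\bibitem[H]{H} L.~R. Harper, \emph{On differentiably simple algebras},
Trans. Amer. Math. Soc. \textbf{100} (1961), 63--72.

\bibitem[J1]{J1} N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[J2]{J2} N.~Jacobson, \emph{Structure and representations of
Jordan algebras}, Amer. Math. Soc. Colloq. Publ. 39, 1968.

\bibitem[Ko]{Ko} A.~I. Kostrikin, \emph{A parametric family of simple Lie
algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{34} (1970), 744--756.

\bibitem[KK]{KK} A.~I. Kostrikin and M.~I. Kuznetsov, \emph{On
deformations of classical Lie algebras of characteristic three}, Dokl.
Akad. Nauk \textbf{343} (1995), 299--301.

\bibitem[KO]{KO} A.~I. Kostrikin and V.~V. Ostrik, \emph{On the
recognition theorem for Lie algebras of characteristic three}, Sb. Math.
\textbf{186} (1995), 1461--1475.

\bibitem[Ku]{Ku} M.~I. Kuznetsov, \emph{Classification of simple graded
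Lie algebras with nonsemisimple component $L_0$}, Math. USSR-Sb.
\textbf{66} (1990), 145--158.

\bibitem[L]{L} O.~Loos, \emph{Jordan pairs}, Lecture Notes in Math. 460,
Springer, 1975.

\bibitem[MN]{MN} K.~McCrimmon and E.~Neher, \emph{Coordinatization of
triangulated Jordan systems}, J. Algebra \textbf{114} (1988), 411--451.

\bibitem[N]{N} E.~Neher, \emph{Lie algebras graded by $3$-graded root
systems and Jordan pairs covered by grids}, Amer. J. Math. \textbf{118}
(1996), 439--491.

\bibitem[NT]{NT} E.~Neher and M.~Toc\'on, \emph{Lie tori of type $\rmb_2$
and graded-simple Jordan structures covered by a triangle}, arXiv
preprint, 2011.

\bibitem[Sta]{Sta} A.~Stavrova, \emph{$5$-graded simple Lie algebras,
structurable algebras, and Kantor pairs}, arXiv:1712.05288.

\bibitem[Str]{Str} H.~Strade, \emph{Simple Lie algebras over fields of
positive characteristic I}, de Gruyter, 2004.

\bibitem[Z]{Z} E.~I. Zelmanov, \emph{Lie algebras with a finite grading},
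Mat. Sb. \textbf{124} (1984), 353--392.

\bibitem[ZSSS]{ZSSS} K.~A. Zhevlakov, A.~M. Slin'ko, I.~P. Shestakov and
A.~I. Shirshov, \emph{Rings that are nearly associative}, Academic Press,
1982.

\end{thebibliography}

\end{document}
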